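\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{conj}{Conjecture}
\newtheorem{step}{Step}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hb}{H}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Bounded fundamental classes and the Cheeger constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrating the volume form over straight simplices assigns a bounded cohomology class to every complete manifold with curvature at most $-1$. Kim and Kim conjectured that, in infinite volume and dimension at least three, this class vanishes exactly when the Cheeger constant is positive. We settle their conjecture. It is true whenever the fundamental group has finite critical exponent, and so for all manifolds of pinched negative curvature, with no assumption on the injectivity radius. In that case a non-zero class has pseudo-norm bounded below in terms of the dimension and the exponent. The conjecture is false in general. We give counterexamples in every dimension $n\ge3$ whose curvature diverges as slowly as one likes, and one whose fundamental group is a closed surface group.
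\end{abstract}
\maketitle

\section{Introduction}

An open manifold has no ordinary cohomology in top degree. Its bounded cohomology in that degree can be large, and it carries information about the geometry at infinity. In this paper, we ask what the most natural such class says about isoperimetry.

Let $M$ be a connected, oriented, complete Riemannian $n$-manifold whose sectional curvature $K$ is negative and bounded away from zero. After scaling, $K\le-1$. Straight simplices of dimension at least two have uniformly bounded volume \cite{IY}. Integrating the volume form $\omega$ over them defines a bounded cocycle $\hat\omega$, and $[\hat\omega]\in\Hb^n_b(M;\bR)$ is the \emph{bounded fundamental class}. The \emph{Cheeger constant} is
\[h(M)=\inf_\Omega\frac{\area(\partial\Omega)}{\vol(\Omega)},\]
where $\Omega$ ranges over compact domains with smooth boundary. Consider the following conditions.
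\begin{enumerate}[(a)]
\item $[\hat\omega]=0$.
\item $h(M)>0$.
\item $\omega$ is the differential of a bounded form.
\end{enumerate}

Soma \cite{So1} related these conditions for hyperbolic $3$-manifolds of infinite volume. Kim and Kim \cite{KK} proved that they are equivalent for rank one locally symmetric spaces of infinite volume and dimension at least three, and they proposed the following (see also \cite{Had}).

\begin{conj}[Kim--Kim]
If $n\ge3$ and $M$ has infinite volume, then $[\hat\omega]=0$ if and only if $h(M)>0$.
\end{conj}

It makes no difference whether the conjecture is stated with (b) or with (c); see Proposition \ref{primitive}. The strongest earlier results that we know of are due to Had\v{z}iosmanovi\'c \cite{Had}. He proves that (b) always implies (a), and that the converse holds when $M$ has bounded geometry. In \S\ref{visible}, we prove the converse under a much weaker hypothesis. Let $\Gamma=\pi_1(M)$ act on the universal cover $X$, fix $o\in X$, and let
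\[E(M)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}<\infty\Big\}\in[0,\infty]\]
be the \emph{critical exponent}.

\begin{theorem}\label{main:1}
Suppose that $n\ge3$, $K\le-1$, and $E(M)<\infty$. Then (a), (b), and (c) are equivalent. If they fail, then $E(M)>0$ and
\[\|[\hat\omega]\|_\infty\ge E(M)^{-n}.\]
In particular, the conjecture holds if $-b^2\le K\le-1$, and then either $[\hat\omega]=0$ or $\|[\hat\omega]\|_\infty\ge((n-1)b)^{-n}$.
\end{theorem}

In \S\ref{hidden}, we show that the conjecture is false without such a hypothesis. In fact, the constant lower curvature bound in Theorem \ref{main:1} cannot be relaxed to any divergent one.

\begin{theorem}\label{main:2}
Let $n\ge3$, let $0<\epsilon<1$, and let $\Lambda:[0,\infty)\to[2,\infty)$ be non-decreasing and unbounded. There is a complete oriented $n$-manifold $M$ of infinite volume, with a base point $p$, such that
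\begin{enumerate}[(i)]
\item the sectional curvatures at each point $x$ lie in $[-\Lambda(d(p,x)),-1]$, and the ratio of any two of them is at most $1+\epsilon$;
\item $h(M)=0$ and $[\hat\omega]=0$.
\end{enumerate}
\end{theorem}

Topological finiteness does not rescue the conjecture either.

\begin{theorem}\label{main:3}
Let $S$ be a closed orientable surface of genus at least $2$. Then $S\times\bR$ has a complete metric of infinite volume with $K\le-1$, $h=0$, and $[\hat\omega]=0$.
\end{theorem}

All three theorems come from one criterion, which says that bounded cohomology measures the area of $\partial\Omega$ in the units set by the curvature. Here is a special case; the general statement is Theorem \ref{criterion}.

\begin{cor}\label{main:4}
Suppose that $n\ge3$ and that $-b^2\kappa^2\le K\le-\kappa^2$ for a constant $b$ and a smooth function $\kappa\ge1$ with $|d\kappa|\le\kappa^2/4$. Then $[\hat\omega]=0$ if and only if there is a $C$ such that every compact smooth domain satisfies
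\[\vol(\Omega)\le C\int_{\partial\Omega}\kappa^{n-1}\,d\area.\]
\end{cor}

Our argument also applies below the top degree. Let $\Hb^k_\infty(M)$ be the space of bounded closed $k$-forms, modulo those that have a bounded primitive, with the quotient pseudo-norm.

\begin{theorem}\label{main:5}
Suppose that $K\le-1$, $E(M)<\infty$, and $k\ge3$. Integration over straight simplices induces an injection $\Hb^k_\infty(M)\to\Hb^k_b(M;\bR)$, $[\alpha]\mapsto[\hat\alpha]$, and
\[\|[\hat\alpha]\|_\infty\le\pi\|[\alpha]\|_\infty,\qquad \|[\alpha]\|_\infty\le E(M)^k\,\|[\hat\alpha]\|_\infty.\]
\end{theorem}

Degree two behaves differently, because geodesic segments can be arbitrarily long; see \cite{BG}, \cite{BFMSS}, and \cite{DFH}.

The strategy for Theorem \ref{main:1} has a parallel in Farre's work on Kleinian groups \cite{Far}. He detects a volume class with chains whose boundaries are small and whose straightened volumes are large, and he bounds its pseudo-norm by the average volume of a simplex. The thin parts are expensive to triangulate, so there he uses real chains that wrap around solid tori with geometrically decaying weights. We build chains with the same properties from an arbitrary domain in $M$. Having no model manifold, we spread each vertex over a whole $\Gamma$-orbit with exponentially decaying weights. This is a form of Gromov's smoothing operator (\cite{Gr}, \S2). Damping the volume along a degenerate end, as we do for Theorem \ref{main:3}, has a precedent in the constructions of classes with zero pseudo-norm in \cite{So2} and \cite{FFPS}.

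The paper is organized as follows. In \S\ref{prelims}, we fix notation and introduce a weighted Cheeger constant. In \S\ref{above}, we bound the volumes of straight simplices in units of curvature. In \S\ref{below}, we prove the main technical lemma and use it to turn domains into efficient chains. These two estimates combine in \S\ref{visible} to give the criterion and the positive results. We construct the counterexamples in \S\ref{hidden}.

\section{Preliminaries}\label{prelims}

Throughout, $(M,g)$ is connected, oriented, and complete, of dimension $n\ge3$, and $\sup K<0$. We use the same symbol for a function, form, or metric on $M$ and for its lift to $X$. Forms are smooth unless we say otherwise. The norm of a form at a point is its largest value on an orthonormal frame. Thus $|\xi\wedge\alpha|\le|\xi||\alpha|$ when $\xi$ is a $1$-form.

\subsection{Bounded cohomology}
The norm $\|V\|_1$ of a real singular chain is the sum of the absolute values of its coefficients. The dual norm $\|c\|_\infty$ of a cochain is the supremum of $|c(\sigma)|$ over singular simplices. The cochains of finite norm form a complex with coboundary $\delta$, and its cohomology is $\Hb_b^\bullet(M;\bR)$. The pseudo-norm of a class is the infimum of the norms of its representatives.

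\subsection{Cones and straight simplices}
For $x\in X$, let $G_x(t,y)=\exp_x(t\exp_x^{-1}y)$, and define the cone operator on forms by
\[P_x\alpha=\int_0^1\iota_{\partial_t}G_x^*\alpha\,dt.\]
On forms of positive degree,
\begin{equation}\label{poincare}
dP_x+P_xd=\mathrm{id}.
\end{equation}
The \emph{straight simplex} $[x_0,\dots,x_k]$ is the geodesic cone from $x_0$ over $[x_1,\dots,x_k]$. It has a smooth parameterization by a cube, its faces are straight, and for a $k$-form $\alpha$,
\begin{equation}\label{iterate}
\int_{[x_0,\dots,x_k]}\alpha=\int_{[x_1,\dots,x_k]}P_{x_0}\alpha=(P_{x_{k-1}}\cdots P_{x_0}\alpha)(x_k).
\end{equation}
For a singular simplex $\sigma$ in $M$, let $\str\sigma$ be the projection of the straight simplex spanned by the vertices of a lift. A form $\alpha$ on $M$ defines a cochain $\hat\alpha(\sigma)=\int_{\str\sigma}\alpha$, and $\delta\hat\alpha=\widehat{d\alpha}$ by Stokes' Theorem. Coning from the last vertex gives the same bounded classes, because the signed reversal of vertices is boundedly chain homotopic to the identity.

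\subsection{Gauges}
A \emph{gauge} is a smooth function $\kappa$ on $M$ such that
\[\inf\kappa>0,\qquad K\le-\kappa^2,\qquad|d\kappa|\le\kappa^2/4.\]
If $K\le-1$, then $\kappa=1$ is a gauge, and this is the only case needed for Theorem \ref{main:1}. A gauge defines a complete metric $\bar g=\kappa^2g$. We use $\bar g$ only to measure sizes: geodesics, cones, straight simplices, and $\omega$ always refer to $g$.

Write $\|\alpha\|_\kappa=\sup|\alpha|_{\bar g}$, and note that $\|\omega\|_\kappa=\sup\kappa^{-n}$ is finite. Let $E_\kappa$ be the critical exponent of $\Gamma$ acting on $(X,\bar g)$. For $\psi\in C^\infty_c(M)$, put
\[\Per(\psi)=\int_M|d\psi|_{\bar g}\,d\vol_{\bar g}=\int_M|d\psi|_g\,\kappa^{n-1}\,\omega.\]
The \emph{weighted Cheeger constant} is
\[h_\kappa=\inf_\Omega\frac{\area_{\bar g}(\partial\Omega)}{\vol_g(\Omega)}=\inf_{\psi\ne0}\frac{\Per(\psi)}{\int|\psi|\,\omega}.\]
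The two infima agree by the coarea formula and approximation of indicator functions, and the second may be taken over $\psi\ge0$. For $\kappa=1$ we recover $E(M)$ and $h(M)$.

\subsection{Bounded primitives}
The duality between isoperimetric inequalities and bounded primitives goes back to Sullivan \cite{Sul} and Gromov; see \cite{Sik} and \cite{KK}. We need a smooth primitive with no hypothesis on the geometry of $\bar g$, so we include a proof.

\begin{prop}\label{primitive}
We have $h_\kappa>0$ if and only if $\omega=d\beta$ for a smooth form $\beta$ with $\|\beta\|_\kappa<\infty$.
\end{prop}

\begin{proof}
If $\beta$ exists, then $h_\kappa\ge\|\beta\|_\kappa^{-1}$ by Stokes' Theorem. Conversely, suppose $h_\kappa>0$. The functional $d\psi\mapsto-\int\psi\,\omega$ is well defined and bounded for the $L^1$-norm of $\bar g$. By the Hahn--Banach Theorem, there is a measurable, $\bar g$-bounded $(n-1)$-form $\beta_0$ with $d\beta_0=\omega$ in the sense of distributions.

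Take a locally finite cover by relatively compact coordinate balls $U_1,U_2,\dots$ in which $\bar g$ is $2$-bi-Lipschitz to the Euclidean metric, and a subordinate partition of unity $\chi_i$. Let $\beta_i$ be the mollification of $\beta_0$ in $U_i$ at a small scale $t_i$. Then $\beta'=\sum_{i\ge1}\chi_i\beta_i$ is smooth and $\bar g$-bounded. The smooth form $e=\omega-d\beta'$ is the sum of the forms
\[e_i=d\big(\chi_i(\beta_0-\beta_i)\big).\]
Each $e_i$ is supported in $\supp\chi_i$, has integral zero, and tends to zero in $L^{2n}$ as $t_i\to0$.

It remains to find a bounded smooth primitive of $e$. Fix compactly supported $n$-forms $\nu_j$ on $U_j$ with integral one. When $U_i$ meets $U_j$, fix a compactly supported form $\zeta_{ij}$ on $U_i\cup U_j$ with $d\zeta_{ij}=\nu_j-\nu_i$. Put $m_{ij}=\int\chi_je_i$, so that $\sum_jm_{ij}=0$. The form
\[f_j=\chi_je-\Big(\sum_im_{ij}\Big)\nu_j\]
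is smooth, compactly supported in $U_j$, and has integral zero. By Bogovski\u{\i}'s solution of the divergence equation (\cite{Gal}, \S III.3), $f_j=d\zeta_j$ for a smooth compactly supported form $\zeta_j$ on $U_j$ with $\|\zeta_j\|_{W^{1,2n}}\le C_j\|f_j\|_{L^{2n}}$. This norm controls $\sup|\zeta_j|$, by Morrey's inequality. We have
\[e=d\Big(\sum_j\zeta_j+\sum_{i,j}m_{ij}\zeta_{ij}\Big),\]
and the sums are locally finite. By imposing finitely many smallness conditions on each $t_i$, we arrange that $\|\zeta_j\|_\kappa\le2^{-j}$ and $\sum_j\|m_{ij}\zeta_{ij}\|_\kappa\le2^{-i}$. The primitive is then bounded.
\end{proof}

\section{Bounding straight simplices from above}\label{above}

Fix a gauge $\kappa$. In this section we show that straight simplices have bounded volume even for the metric $\bar g$, which may be far larger than $g$. We follow the coning argument of Inoue and Yano \cite{IY}. The point is that geodesics of $g$ diverge at a definite rate when both time and distance are measured with $\bar g$.

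\begin{lemma}\label{jacobi}
Let $J\ne0$ be a normal Jacobi field along a $g$-geodesic ray, vanishing at the initial point. If $r$ denotes $\bar g$-arclength along the ray, then for $r>0$,
\[\frac{d}{dr}\log|J|_{\bar g}\ge\frac12.\]
\end{lemma}

\begin{proof}
Let $t$ be $g$-arclength, so that $dr=\kappa\,dt$. The function $y=|J|_g$ is positive for $t>0$, and the Jacobi equation gives $y_{tt}\ge\kappa^2y$. Put $q=y_r/y=y_t/(\kappa y)$. Then
\[q_r=\frac{y_{tt}}{\kappa^2y}-q^2-\frac{\kappa_t}{\kappa^2}\,q\ \ge\ 1-q^2-\frac{|q|}4.\]
We have $q\to\infty$ as $r\to0$, and the right hand side is positive when $q=3/4$. So $q$ never descends to $3/4$. Since $|J|_{\bar g}=\kappa y$, its logarithmic derivative is $q+\kappa_t/\kappa^2\ge1/2$.
\end{proof}

\begin{lemma}\label{cone}
Let $\alpha$ be a $k$-form on $X$ with $k\ge2$. For all points $x,x_0,\dots,x_k\in X$,
\begin{enumerate}[(i)]
\item $\|P_x\alpha\|_\kappa\le\frac2{k-1}\|\alpha\|_\kappa$;
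\item $\big|\int_{[x_0,\dots,x_k]}\alpha\big|\le\pi\|\alpha\|_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{k-1}$ be $\bar g$-orthonormal vectors at a point $x'\ne x$. Parameterize $[x,x']$ by $\bar g$-arclength $r\in[0,L]$, with tangent vector $T$. Then
\[P_x\alpha(v_1,\dots,v_{k-1})=\int_0^L\alpha(T,J_1,\dots,J_{k-1})\,dr,\]
where $J_i$ is the Jacobi field that vanishes at $x$ and equals $v_i$ at $x'$. We may replace each $J_i$ by its normal component, which is the same for $g$ and $\bar g$. By Lemma \ref{jacobi}, this component has $\bar g$-norm at most $e^{-(L-r)/2}$. Integrating gives (i).

For (ii), first let $k=2$. If the vertices lie on one geodesic, the integral is zero. Otherwise, the triangle is immersed away from $x_0$. In polar coordinates at $x_0$, the metric induced by $g$ is $dt^2+y^2d\theta^2$, where $y$ is the length of a normal Jacobi field, $y(0,\theta)=0$, and $y_t(0,\theta)=1$. Its Gauss curvature is $-y_{tt}/y\le-\kappa^2$, and the three sides are geodesic. By the Gauss--Bonnet Theorem, $\int\kappa^2\,d\area_g\le\pi$. This integral is the $\bar g$-area of the triangle, so (ii) holds. For $k\ge3$ we have $2/(k-1)\le1$, and (ii) follows by induction from (\ref{iterate}) and (i).
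\end{proof}

For $\kappa=1$, the next statement is Had\v{z}iosmanovi\'c's theorem \cite{Had}. The freedom to choose an unbounded gauge will produce our counterexamples.

\begin{cor}\label{vanish}
If $h_\kappa>0$ for some gauge $\kappa$, then $[\hat\omega]=0$.
\end{cor}

\begin{proof}
Take $\beta$ from Proposition \ref{primitive}. Its degree is $n-1\ge2$, so $\hat\beta$ is bounded by Lemma \ref{cone}, and $\delta\hat\beta=\hat\omega$.
\end{proof}

\section{Bounding the volume of chains from below}\label{below}

In this section, $\kappa$ is a gauge with $E_\kappa<\infty$, and we fix $s>E_\kappa$. We want to replace a domain $\Omega$ by a chain of about the same straightened volume whose boundary has norm controlled by the area of $\partial\Omega$. Where $M$ is thin, area gives no control on the size of a triangulation. We therefore use real coefficients, which we read off from a partition of unity on $X$.

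\subsection{Spreading a point over an orbit}

\begin{lemma}\label{partition}
There is a smooth, locally finite partition of unity $\{\varphi_\gamma\}_{\gamma\in\Gamma}$ on $X$ such that $\varphi_{\gamma\gamma'}(\gamma x)=\varphi_{\gamma'}(x)$ and $\sum_\gamma|d\varphi_\gamma|_{\bar g}\le s$ everywhere.
\end{lemma}

\begin{proof}
All norms in this proof refer to $\bar g$. Choose $E_\kappa<s_1<s_2<s$. By smooth approximation of Lipschitz functions \cite{GW}, there is a smooth $\rho:X\to\bR$ with $|\rho-s_1d_{\bar g}(o,\cdot)|\le1$ and $|d\rho|\le s_2$. Put $\rho_\gamma=\rho\circ\gamma^{-1}$. For non-empty $F\subset\Gamma$, define $q^F:X\to\ell^1(\Gamma)$ by
\[q^F_\gamma=\frac{e^{-\rho_\gamma}}{\sum_{\gamma'\in F}e^{-\rho_{\gamma'}}}\quad\text{for }\gamma\in F,\qquad q^F_\gamma=0\quad\text{otherwise}.\]
Since $s_1>E_\kappa$, the map $q^\Gamma$ is defined. It is equivariant, and $q^F\to q^\Gamma$ uniformly on compact sets as $F$ exhausts $\Gamma$. For finite $F$, put $\xi=\sum_\gamma q^F_\gamma\,d\rho_\gamma$. Then $dq^F_\gamma=-q^F_\gamma(d\rho_\gamma-\xi)$, and by the Cauchy--Schwarz inequality,
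\[\sum_\gamma|dq^F_\gamma|\le\Big(\sum_\gamma q^F_\gamma|d\rho_\gamma-\xi|^2\Big)^{1/2}\le\Big(\sum_\gamma q^F_\gamma|d\rho_\gamma|^2\Big)^{1/2}\le s_2.\]

Take a locally finite cover of $M$ by small evenly covered balls $U_1,U_2,\dots$ and a subordinate partition of unity $\chi_i$. Define $q^i$ to be $q^{F_i}$ on one lift of $U_i$, and extend it equivariantly to the other lifts. Choose the finite set $F_i$ so large that
\[|d\chi_i|\,\|q^i-q^\Gamma\|_{\ell^1}\le2^{-i}(s-s_2)\]
on these lifts. Then $\varphi=\sum_i\chi_iq^i$ is a smooth, equivariant, locally finite partition of unity. Because $\sum_id\chi_i=0$, we have
\[d\varphi=\sum_i\chi_i\,dq^i+\sum_i(q^i-q^\Gamma)\,d\chi_i,\]
and the estimate follows.
\end{proof}

\subsection{From cochains to forms}
A singular $k$-cochain $c$ on $M$ defines a $\Gamma$-invariant function $c(\gamma_0,\dots,\gamma_k)$, namely its value on the projection of $[\gamma_0o,\dots,\gamma_ko]$. The form
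\[\Psi(c)=\sum_{\gamma_0,\dots,\gamma_k}c(\gamma_0,\dots,\gamma_k)\,\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_k}\]
is $\Gamma$-invariant, so it descends to $M$. By Lemma \ref{partition},
\begin{equation}\label{psibound}
\|\Psi(c)\|_\kappa\le s^k\|c\|_\infty.
\end{equation}

The following is our main technical lemma. It says that $\Psi$ undoes integration, up to the differential of a bounded form. The algebra is that of the \v{C}ech--de Rham complex (\cite{BT}, \S9). The supports of the $\varphi_\gamma$ may be unbounded, so it matters that the estimates of Lemma \ref{cone} hold on all of $X$.

\begin{lemma}\label{homotopy}
We have $d\Psi(c)=\Psi(\delta c)$ for every cochain $c$. If $\alpha$ is a closed $k$-form on $M$ with $k\ge2$ and $\|\alpha\|_\kappa<\infty$, then there is a $(k-1)$-form $Q\alpha$ on $M$ such that
\[\alpha-\Psi(\hat\alpha)=dQ\alpha,\qquad\|Q\alpha\|_\kappa\le\pi(1+s+\dots+s^{k-1})\|\alpha\|_\kappa.\]
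\end{lemma}

\begin{proof}
We interpolate between $\alpha$ and $\hat\alpha$ by coning off one vertex at a time.

\begin{step}Extend $\Psi$ to cochains with values in forms.\end{step}

Let $\theta$ be an equivariant map from $\Gamma^{j+1}$ to forms on $X$. Define
\begin{align*}
\delta\theta(\gamma_0,\dots,\gamma_{j+1})&=\sum_{i=0}^{j+1}(-1)^i\theta(\gamma_0,\dots,\widehat{\gamma_i},\dots,\gamma_{j+1}),\\
\Psi(\theta)&=\sum_{\gamma_0,\dots,\gamma_j}\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_j}\wedge\theta(\gamma_0,\dots,\gamma_j).
\end{align*}
In $\Psi(\delta\theta)$, the terms with $i\ge1$ vanish because $\sum d\varphi_\gamma=0$. The term with $i=0$ is $\sum d\varphi_{\gamma_0}\wedge\dots\wedge d\varphi_{\gamma_j}\wedge\theta(\gamma_0,\dots,\gamma_j)$, because $\sum\varphi_\gamma=1$. Hence
\begin{equation}\label{leibniz}
d\Psi(\theta)=\Psi(\delta\theta)+(-1)^j\Psi(d\theta).
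\end{equation}
When the values of $\theta$ are constant functions, this is the first assertion of the lemma.

\begin{step}Define the intermediate cochains.\end{step}

For $0\le j\le k-1$, put
\[\theta_j(\gamma_0,\dots,\gamma_j)=P_{\gamma_jo}\cdots P_{\gamma_0o}\,\alpha,\]
a form of degree $k-1-j$. Set $\theta_{-1}=\alpha$, with the convention $\delta\theta_{-1}(\gamma_0)=\alpha$. We claim that
\begin{equation}\label{zigzag}
d\theta_j=(-1)^j\delta\theta_{j-1}\qquad(0\le j\le k-1).
\end{equation}
For $j=0$, this is (\ref{poincare}). For $j\ge1$, the definitions give
\[P_{\gamma_jo}\,\delta\theta_{j-2}(\gamma_0,\dots,\gamma_{j-1})=\delta\theta_{j-1}(\gamma_0,\dots,\gamma_j)-(-1)^j\theta_{j-1}(\gamma_0,\dots,\gamma_{j-1}).\]
So by (\ref{poincare}) and induction,
\begin{align*}
d\theta_j(\gamma_0,\dots,\gamma_j)&=\theta_{j-1}(\gamma_0,\dots,\gamma_{j-1})+(-1)^jP_{\gamma_jo}\,\delta\theta_{j-2}(\gamma_0,\dots,\gamma_{j-1})\\
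&=(-1)^j\delta\theta_{j-1}(\gamma_0,\dots,\gamma_j),
\end{align*}
as claimed. By (\ref{iterate}), the value of the function $\theta_{k-1}(\gamma_0,\dots,\gamma_{k-1})$ at $x$ is the integral of $\alpha$ over $[\gamma_0o,\dots,\gamma_{k-1}o,x]$. Since $\alpha$ integrates to zero over the boundary of $[\gamma_0o,\dots,\gamma_ko,x]$, we get
\begin{equation}\label{last}
\delta\theta_{k-1}=(-1)^k\hat\alpha.
\end{equation}

\begin{step}Sum and estimate.\end{step}

Put $Q\alpha=\sum_{j=0}^{k-1}(-1)^j\Psi(\theta_j)$. By (\ref{leibniz}) and (\ref{zigzag}), $d\Psi(\theta_j)=\Psi(\delta\theta_j)+\Psi(\delta\theta_{j-1})$. The alternating sum telescopes, and (\ref{last}) gives
\[dQ\alpha=\Psi(\delta\theta_{-1})+(-1)^{k-1}\Psi(\delta\theta_{k-1})=\alpha-\Psi(\hat\alpha).\]
For $j\le k-2$, the values of $\theta_j$ have norm at most $2\|\alpha\|_\kappa$ by Lemma \ref{cone}(i), since only the passage from degree two to degree one can increase the norm. The values of $\theta_{k-1}$ are bounded by $\pi\|\alpha\|_\kappa$, by Lemma \ref{cone}(ii). Thus $\|\Psi(\theta_j)\|_\kappa\le\pi s^j\|\alpha\|_\kappa$ for every $j$.
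\end{proof}

\subsection{Efficient chains}
The chains in the next proposition play the part that the chains exhausting a degenerate end play in \cite{Far}.

\begin{prop}\label{chains}
There is a constant $C$ such that for every $\psi\in C_c^\infty(M)$, there is a finite real $n$-chain $V_\psi$ with
\begin{enumerate}[(i)]
\item $\|V_\psi\|_1\le s^n\int|\psi|\,\kappa^n\omega$;
\item $\|\partial V_\psi\|_1\le s^{n-1}\Per(\psi)$;
\item $\big|\hat\omega(V_\psi)-\int\psi\,\omega\big|\le C\Per(\psi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $1$ denote the identity of $\Gamma$. Define $V_\psi$ by giving the projection of $[o,\gamma_1o,\dots,\gamma_no]$ the coefficient
\[\int_X\psi\,\varphi_1\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_n}.\]
By equivariance and local finiteness, $\psi\varphi_1$ has compact support in $X$, and only finitely many coefficients are non-zero. Unfolding the integral shows that
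\[c(V_\psi)=\int_M\psi\,\Psi(c)\]
for every $n$-cochain $c$. Taking the supremum over $\|c\|_\infty\le1$ and using (\ref{psibound}) gives (i). For an $(n-1)$-cochain $B$, Lemma \ref{homotopy} and Stokes' Theorem give
\[B(\partial V_\psi)=\int_M\psi\,d\Psi(B)=-\int_Md\psi\wedge\Psi(B),\]
and (ii) follows in the same way. Finally,
\[\int_M\psi\,\omega-\hat\omega(V_\psi)=\int_M\psi\,dQ\omega=-\int_Md\psi\wedge Q\omega,\]
so (iii) holds with $C=\|Q\omega\|_\kappa$.
\end{proof}

\section{F{\o}lner sets are cohomologically visible}\label{visible}

We can now prove the criterion. If $h_\kappa=0$, then Proposition \ref{chains} supplies chains whose straightened volume is arbitrarily large compared with their boundary. No bounded primitive of $\hat\omega$ is compatible with such chains.

\begin{theorem}\label{criterion}
Let $\kappa$ be a gauge with $E_\kappa<\infty$. Then $[\hat\omega]=0$ if and only if $h_\kappa>0$.
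\end{theorem}

\begin{proof}
One direction is Corollary \ref{vanish}. For the other, suppose $\hat\omega=\delta B$ with $B$ bounded, and fix $s>E_\kappa$. For every $\psi\ge0$ in $C_c^\infty(M)$, Proposition \ref{chains} gives
\[\int\psi\,\omega\le|B(\partial V_\psi)|+C\Per(\psi)\le\big(s^{n-1}\|B\|_\infty+C\big)\Per(\psi).\]
Thus $h_\kappa>0$.
\end{proof}

A lower bound on curvature enters only through the exponent.

\begin{lemma}\label{exponent}
If $\kappa$ is a gauge and $K\ge-b^2\kappa^2$, then $E_\kappa<\infty$. If moreover $\kappa=1$, then $E(M)\le(n-1)b$.
\end{lemma}

\begin{proof}
The points of $\Gamma o$ are the centers of disjoint isometric $\bar g$-balls, so $E_\kappa$ is at most the exponential growth rate of the volume of balls in $(X,\bar g)$. For $\kappa=1$, Bishop's inequality bounds this rate by $(n-1)b$.

In general, $1/\kappa$ is $\frac14$-Lipschitz for $g$. So on the $g$-ball $B_x\subset X$ of radius $1/\kappa(x)$ about $x$, we have $\frac45\le\kappa/\kappa(x)\le\frac43$. By Rauch's Comparison Theorem, the rescaled exponential map is a uniformly bi-Lipschitz chart from the Euclidean unit ball onto $(B_x,\bar g)$. Also, $B_x$ contains the $\bar g$-ball of radius $1/2$ about $x$. Hence $\bar g$-balls of radius $r\le1/2$ have volume uniformly comparable to $r^n$. Take a maximal $\frac1{10}$-separated set in $(X,\bar g)$, and join points at distance at most $\frac3{10}$. The resulting graph has bounded valence and is quasi-isometric to $(X,\bar g)$. It follows that volume grows at most exponentially.
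\end{proof}

Corollary \ref{main:4} follows from Theorem \ref{criterion} and Lemma \ref{exponent}. To bound the pseudo-norm, we use the average volume of a simplex in $V_\psi$.

\begin{proof}[Proof of Theorem \ref{main:1}]
Take $\kappa=1$. Conditions (a), (b), and (c) are equivalent by Theorem \ref{criterion} and Proposition \ref{primitive}. Suppose they fail, and choose $\psi_j\ge0$ with $\int\psi_j\,\omega=1$ and $\Per(\psi_j)\to0$. Fix $s>E(M)$ and a bounded $(n-1)$-cochain $B$. By Proposition \ref{chains},
\[(\hat\omega+\delta B)(V_{\psi_j})\longrightarrow1\qquad\text{and}\qquad\|V_{\psi_j}\|_1\le s^n.\]
So $s^n\|\hat\omega+\delta B\|_\infty\ge1$. Taking infima over $B$ and $s$ gives $E(M)^n\|[\hat\omega]\|_\infty\ge1$. The last assertion follows from Lemma \ref{exponent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:5}]
Take $\kappa=1$. Lemma \ref{cone} applies in degrees $k$ and $k-1$, so the map is well defined and has norm at most $\pi$. For any bounded $(k-1)$-cochain $B$, Lemma \ref{homotopy} gives
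\[\alpha=\Psi(\hat\alpha+\delta B)+d\big(Q\alpha-\Psi(B)\big),\]
and $Q\alpha-\Psi(B)$ is bounded. If $\hat\alpha+\delta B=0$, this shows that $[\alpha]=0$. In general, it shows that $\|[\alpha]\|_\infty\le s^k\|\hat\alpha+\delta B\|_\infty$. Take infima over $B$ and over $s>E(M)$.
\end{proof}

\section{Unbounded curvature hides F{\o}lner sets}\label{hidden}

By Corollary \ref{vanish}, a manifold of infinite volume is a counterexample as soon as $h=0$ and $h_\kappa>0$ for some gauge. To see how this can happen, take a piece of a hyperbolic manifold with length $L$ and bounded cross-section, and shrink all lengths by the factor $L^{-1/n}$. Its volume becomes comparable to $1$, while the area of its boundary becomes comparable to $L^{-(n-1)/n}$. In units of curvature, however, the area of the boundary has not changed. We will fit infinitely many such pieces into one manifold.

\subsection{Slow rescaling}
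A subscript $0$ will refer to a complete hyperbolic metric $g_0$.

\begin{lemma}\label{rescale}
For every $\epsilon>0$, there are $\eta,c\in(0,1)$ with the following property. Let $(M,g_0)$ be a connected, oriented, complete hyperbolic $n$-manifold. Let $\kappa\ge1$ be a smooth function of at most linear growth such that the gradient and Hessian of $\log\kappa$ have norm at most $\eta$. Then the metric $g=c\kappa^{-2}g_0$ is complete, and
\begin{enumerate}[(i)]
\item its curvature satisfies $-(1+\epsilon)\kappa^2\le K\le-\kappa^2$;
\item its bounded fundamental class vanishes if there is a $C$ such that
\begin{equation}\label{hardy}
\int|\psi|\,\kappa^{-n}\,d\vol_0\le C\int|d\psi|_0\,d\vol_0\qquad\text{for all }\psi\in C_c^\infty(M);
\end{equation}
\item its Cheeger constant is
\[c^{-1/2}\inf_{\psi\ne0}\frac{\int|d\psi|_0\,\kappa^{1-n}\,d\vol_0}{\int|\psi|\,\kappa^{-n}\,d\vol_0}.\]
\end{enumerate}
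\end{lemma}

\begin{proof}
Choose $\eta\le1/10$ with $(1+3\eta)/(1-3\eta)\le1+\epsilon$, and put $c=1-3\eta$. Since $\int_0^\infty dr/(1+r)$ diverges, the growth assumption implies that $g$ is complete. Let $u=-\log\kappa$. On the plane spanned by $g_0$-orthonormal vectors $Y$ and $Z$, the curvature of $g=ce^{2u}g_0$ is
\[c^{-1}\kappa^2\big(-1-\nabla^2u(Y,Y)-\nabla^2u(Z,Z)+du(Y)^2+du(Z)^2-|du|_0^2\big).\]
The expression in parentheses is within $3\eta$ of $-1$, which proves (i). We also have $|d\kappa|_g/\kappa^2=c^{-1/2}|du|_0\le1/4$. So $\kappa$ is a gauge for $g$, with $\bar g=cg_0$. Inequality (\ref{hardy}) says that $h_\kappa>0$, and (ii) follows from Corollary \ref{vanish}. Statement (iii) is the formula for $h$ in terms of functions.
\end{proof}

\subsection{Counterexamples in every dimension}
Fix $n$, $\epsilon$, and $\Lambda$ as in Theorem \ref{main:2}, and take $\eta$ and $c$ from Lemma \ref{rescale}. By a theorem of Lubotzky \cite{Lub}, there is a closed oriented hyperbolic $n$-manifold $N$ with an epimorphism from $\pi_1(N)$ to the free group $F=\langle a,b\rangle$. Fix $\tilde p\in\bH^n$ and a function $\chi\ge0$ in $C_c^\infty(\bH^n)$ whose $\pi_1(N)$-translates sum to $1$.

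Let $\cG$ be the Schreier graph of a subgroup of $F$, and write $|v|$ for the distance from a vertex $v$ to the base vertex. The preimage of this subgroup in $\pi_1(N)$ defines a connected cover $(M,g_0)$ of $N$. Each vertex $v$ corresponds to a coset in $\pi_1(N)$, and so to a point $p_v\in M$ in the image of the orbit of $\tilde p$. The map $v\mapsto p_v$ is a quasi-isometry. Let $p$ be the image of the base vertex.

Summing the translates of $\chi$ over the coset $v$ defines a function $\chi_v$ on $M$. It has integral $\vol(N)$ and is supported within a uniformly bounded distance of $p_v$. The $\chi_v$ form a partition of unity. Put
\[\tau=\sum_v|v|\,\chi_v.\]
If the supports of $\chi_v$ and $\chi_{v'}$ meet, then $v$ and $v'$ are a uniformly bounded distance apart in $\cG$. So there is a $D$, \emph{independent of $\cG$}, such that
\begin{equation}\label{tau}
\tau(p)\le D,\qquad|d\tau|_0\le D,\qquad|\nabla^2\tau|_0\le D,\qquad\big|\tau-|v|\big|\le D\ \text{ on }\supp\chi_v.
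\end{equation}

\begin{construction}\label{example}
Put $D_1=1+D+D^2/c$.
\begin{enumerate}
\item Choose a smooth, non-decreasing, unbounded $w:[0,\infty)\to[1,\infty)$ with $w(0)=1$, $w'\le1$, and
\[2\,w\big(D_1(1+r)^2\big)\le\Lambda(r)\qquad\text{for all }r\ge0.\]
We also require $w'$ and $|w''|$ to be so small that (\ref{tau}) forces the gradient and Hessian of $\log w(\tau)$ to have norm at most $\eta$. A function that increases by slow, widely separated steps will do.
\item Put $r_0=0$, $L_j=\lceil w(r_j)\rceil$, and $r_{j+1}=r_j+L_j$.
\item In the Cayley tree of $F$, replace the edge from $a^j$ to $a^{j+1}$ by a path $I_j$ of $L_j$ edges labeled $a$, for each $j\ge0$. Attach a loop labeled $b$ at every new vertex. This is a Schreier graph $\cG$, based at the identity.
\item On the associated cover $M$, put $\kappa=w(\tau)^{1/n}$ and $g=c\kappa^{-2}g_0$.
\end{enumerate}
\end{construction}

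Note that $L_j\to\infty$. For $v\in I_j$ we have $r_j\le|v|\le r_{j+1}$, and so
\begin{equation}\label{comparable}
L_j/2\le w(r_j)\le w(|v|)\le2L_j.
\end{equation}
Since $\log w$ is $1$-Lipschitz, $\kappa^n$ is uniformly comparable to $w(|v|)$ on balls of any fixed $g_0$-radius about the points $p_v$.

\begin{lemma}\label{treehardy}
The function $\kappa$ of Construction \ref{example} satisfies Inequality (\ref{hardy}).
\end{lemma}

\begin{proof}
We first work on $\cG$. Let $f$ be a finitely supported function on its vertices, and let $\|df\|_1$ be the sum of $|f(v)-f(v')|$ over the edges. A finite set of vertices in the $4$-regular tree has at least as many boundary edges as elements. Applying this to the superlevel sets of $|f|$, and using the triangle inequality along each $I_j$, we find that the sum of $|f|$ over the vertices of the original tree is at most $\|df\|_1$.

At a new vertex of $I_j$, the value of $|f|$ is at most $|f(a^j)|$ plus the variation of $f$ along $I_j$. The sum of $1/w(|v|)$ over the new vertices of $I_j$ is at most $(L_j-1)/w(r_j)\le1$. Therefore
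\begin{equation}\label{graph}
\sum_v\frac{|f(v)|}{w(|v|)}\le3\|df\|_1.
\end{equation}

We transfer this to $M$ by discretization, as in \cite{Kan}. Choose $R$ so that the $g_0$-balls $B_v=B(p_v,R)$ cover $M$. Choose $R'\ge R$ so that $B_v'=B(p_v,R')$ contains $B_{v'}$ for every neighbor $v'$ of $v$. Since $M$ covers a closed manifold, all of these balls have volume between two positive constants, and the $B_v'$ have bounded overlap. Given $\psi\in C_c^\infty(M)$, let $f(v)$ be its mean on $B_v$. The $L^1$ Poincar\'e inequality on the balls $B'_v$ \cite{Bus} gives a uniform $C_1$ such that
\[\int_{B_v}|\psi-f(v)|\,d\vol_0+\sum_{v'\sim v}|f(v)-f(v')|\le C_1\int_{B_v'}|d\psi|_0\,d\vol_0.\]
Since $\kappa\ge1$, and $\kappa^n$ is comparable to $w(|v|)$ on $B_v$, we have
\[\int|\psi|\,\kappa^{-n}\,d\vol_0\le\sum_v\int_{B_v}|\psi-f(v)|\,d\vol_0+C_2\sum_v\frac{|f(v)|}{w(|v|)}.\]
By (\ref{graph}) and the Poincar\'e inequality, both sums are bounded by a constant times $\int|d\psi|_0\,d\vol_0$.
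\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
Take $(M,g)$ from Construction \ref{example}. Since $w(t)\le1+t$, Lemma \ref{rescale} applies. So $g$ is complete and $-(1+\epsilon)\kappa^2\le K\le-\kappa^2\le-1$. By Lemma \ref{treehardy}, $[\hat\omega]=0$. The volume of $g$ is at least a positive constant times
\[\sum_v\frac1{w(|v|)}\ge\sum_{m\ge0}\frac1{w(|b^m|)}\ge\sum_{m\ge0}\frac1{1+m}=\infty.\]

Next we bound the curvature from below. We have $|d\tau|_g\le c^{-1/2}D\kappa\le c^{-1/2}D\sqrt{1+\tau}$. So $\sqrt{1+\tau}$ is $\sqrt{D_1}$-Lipschitz for $g$, and it is at most $\sqrt{D_1}$ at $p$. Hence $\tau(x)\le D_1(1+d_g(p,x))^2$, and
\[(1+\epsilon)\kappa(x)^2\le2\,w(\tau(x))\le\Lambda(d_g(p,x)).\]
This proves (i).

Finally, let $\psi_j=\sum_{v\in I_j}\chi_v$. Its $g_0$-integral is $(L_j+1)\vol(N)$. Its differential is uniformly bounded, and it vanishes outside two balls of uniformly bounded radius corresponding to the endpoints of $I_j$. By (\ref{comparable}), $\kappa^n$ is comparable to $L_j$ on $\supp\psi_j$. So there is a $C$, independent of $j$, such that
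\[\int\psi_j\,\kappa^{-n}\,d\vol_0\ge C^{-1},\qquad\int|d\psi_j|_0\,\kappa^{1-n}\,d\vol_0\le CL_j^{-(n-1)/n}.\]
Since $L_j\to\infty$, Lemma \ref{rescale}(iii) gives $h(M,g)=0$.
\end{proof}

\subsection{A counterexample with a surface group}
We now shrink the degenerate end of a Kleinian surface group until it has finite volume, leaving a neighborhood of the other end hyperbolic up to a constant factor.

Let $(M,g_0)$ be a hyperbolic manifold diffeomorphic to $S\times\bR$ that has one geometrically finite end, one degenerate end, and injectivity radius bounded below. Such manifolds arise as limits of the iteration of a pseudo-Anosov mapping class on a Bers slice (\cite{McM}, Chapter 3). The convex core $\cC$ has compact boundary. Let $\cC_1$ be its closed $1$-neighborhood.

\begin{lemma}\label{depth}
There are a constant $C$ and a smooth function $\tau\ge0$ on $M$, with bounded gradient and Hessian, such that $\tau$ vanishes outside $\cC_1$, is proper on $\cC_1$, and satisfies
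\begin{enumerate}[(i)]
\item $\vol_0\{x\in\cC_1:j\le\tau(x)\le j+1\}\le C$ for all $j\ge0$;
\item $\vol_0\{2j\le\tau\le3j\}\ge j/C$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:[0,\infty)\to\cC$ be a minimizing geodesic ray that starts on $\partial\cC$ and exits the degenerate end. By the Filling Theorem \cite{Can}, each point far enough out this end lies on a simplicial hyperbolic surface in the interior of $\cC$ that is homotopic to the inclusion of $S$. These surfaces have uniformly bounded diameter, by the Bounded Diameter Lemma \cite{Bon} and the bound on the injectivity radius. Each has non-zero intersection number with $\ell$. So $\cC_1$ lies in a bounded neighborhood of $\ell$.

Define $\tau$ by averaging the lift of the $1$-Lipschitz function $d_0(\cdot,M\setminus\cC)$ against a smooth radial probability kernel of radius $1$ on $\bH^3$. Then $\tau$ has bounded gradient and Hessian, and it vanishes outside $\cC_1$. Since $\partial\cC$ is compact and $\ell$ is minimizing, $\tau(\ell(t))-t$ is bounded. Thus the set in (i) lies in a ball of bounded radius about $\ell(j)$, which gives (i) and properness. The set in (ii) contains a number of disjoint embedded balls of fixed radius, centered along $\ell$, that is proportional to $j$.
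\end{proof}

\begin{proof}[Proof of Theorem \ref{main:3}]
Put $\kappa=(1+\lambda\tau)^{1/2}$, where $\lambda>0$ is small enough for Lemma \ref{rescale} to apply, and let $g=c\kappa^{-2}g_0$. This metric is complete and has $K\le-1$. Its volume is infinite, since $g=cg_0$ outside $\cC_1$. On the other hand, Lemma \ref{depth}(i) and the convergence of $\sum j^{-3/2}$ show that
\[A=\int_{\cC_1}\kappa^{-3}\,d\vol_0<\infty.\]

Let $f\ge0$ be a smooth function supported in $[1,4]$ and equal to $1$ on $[2,3]$, and put $\psi_j=f(\tau/j)$. By Lemma \ref{depth}, there is a $C$ such that for large $j$,
\[\int\psi_j\,\kappa^{-3}\,d\vol_0\ge C^{-1}j^{-1/2},\qquad\int|d\psi_j|_0\,\kappa^{-2}\,d\vol_0\le Cj^{-1}.\]
So $h(M,g)=0$.

It remains to verify (\ref{hardy}). By the coarea formula, it is enough to bound $\int_\Omega\kappa^{-3}\,d\vol_0$ by a multiple of $\area_0(\partial\Omega)$ for every compact smooth domain $\Omega$. We use two estimates.

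The function $r=d_0(\cdot,\cC)$ is locally $C^{1,1}$ outside $\cC$ \cite{Wal}. Comparison with the distance to a supporting half-space gives $\Delta r\ge2\tanh r$ almost everywhere outside $\cC$. Let $m$ be a smooth non-decreasing function equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. The vector field $m(r)\nabla r$ has norm at most $1$. Its divergence is non-negative, and is at least $1$ outside $\cC_1$. The Divergence Theorem gives
\begin{equation}\label{funnel}
\vol_0(\Omega\setminus\cC_1)\le\area_0(\partial\Omega).
\end{equation}

Next, consider the balls $B$ of some fixed radius smaller than the injectivity radius of $g_0$. They are all isometric, and they satisfy a relative isoperimetric inequality
\[\min\{\vol_0(B\cap\Omega),\vol_0(B\setminus\Omega)\}\le C_1\area_0(B\cap\partial\Omega).\]
If $\Omega$ occupies at most half of every such ball, then integrating over the center of $B$ gives $\vol_0(\Omega)\le C_1\area_0(\partial\Omega)$. Otherwise, since distant balls miss $\Omega$, by continuity it occupies exactly half of some ball. Then $\area_0(\partial\Omega)$ is bounded below by a positive constant. In both cases,
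\begin{equation}\label{small}
\min\{A,\vol_0(\Omega)\}\le C_2\area_0(\partial\Omega),
\end{equation}
with $C_2$ independent of $\Omega$. Combining (\ref{funnel}) and (\ref{small}), we obtain
\[\int_\Omega\kappa^{-3}\,d\vol_0\le\vol_0(\Omega\setminus\cC_1)+\min\{A,\vol_0(\Omega)\}\le(1+C_2)\area_0(\partial\Omega).\]
By Lemma \ref{rescale}(ii), the bounded fundamental class of $g$ is zero.
\end{proof}

\end{document}
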